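# A deterministic truthful constant-factor approximation for single-parameter scheduling on unrelated machines

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study makespan minimization when job $j$ requires a publicly known amount of work $p_{ij}$ on machine $i$, and the speed of each machine is private. If $p_{ij}$ does not depend on $i$, the machines are related, and Christodoulou and Kovács gave a deterministic truthful PTAS. Much less is known as soon as a job may be run only on some of the machines. For this *restricted-related* problem, Azar et al. gave a randomized 2-approximation that is truthful in expectation. To our knowledge, it has remained open whether a deterministic truthful mechanism can achieve any constant ratio in polynomial time.

We show that it can, and not only in the restricted-related case. For an arbitrary matrix $(p_{ij})$ we give a deterministic truthful $(8+\epsilon)$-approximation. The allocation and the payments are computed in time polynomial in the input length and in $1/\epsilon$.

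## 1 Introduction

Since the work of Nisan and Ronen [22], scheduling has been a standard test of what truthful mechanisms can achieve. There are $n$ jobs and $m$ machines, and each machine belongs to an agent who bears the cost of the time it works. A *mechanism* collects reports from the agents, allocates the jobs, and pays the agents. It is *truthful* if a true report maximizes an agent's payment minus cost, whatever the others report. The designer wants to minimize the *makespan*, the time at which the last machine finishes.

Two extreme cases are well understood. If all processing times are private, then the best deterministic ratio is $m$, even with unlimited computation [7]. If each job has the same public size on all machines and only the speeds are private, then there is a deterministic truthful PTAS [8].

This paper concerns the natural model between the two. Job $j$ requires $p_{ij}$ units of work on machine $i$, where $p_{ij}=\infty$ means that the machine cannot process it. These numbers are public. The time $b_i$ that machine $i$ needs per unit of work is private, so job $j$ takes time $b_ip_{ij}$. We call this *single-parameter scheduling on unrelated machines*. The special case $p_{ij}\in\{p_j,\infty\}$ is the *restricted-related* problem of [4].

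In this model, incentives alone cost nothing. The argument of Archer and Tardos [2] shows that an optimal allocation with lexicographically smallest workloads can be implemented truthfully. Computation alone costs a constant factor, since a 2-approximation exists and no ratio below $3/2$ is possible unless P=NP [20]. The question is whether the two requirements together cost more than a constant factor for deterministic mechanisms. We prove that they do not.

### 1.1 Related Work

Myerson [21] and Archer and Tardos [2] characterized truthfulness for single-parameter agents by a monotonicity condition. For related machines, deterministic constant ratios were obtained by Andelman, Azar and Sorani [1] and by Kovács [19]. Dhangwatnotai et al. [11] gave a PTAS that is truthful in expectation, and Christodoulou and Kovács [8] gave a deterministic one. Epstein, Levin and van Stee [12] extended the latter result to other objectives. These algorithms rely on the fact that any machine can take over the job set of any other. This already fails in the restricted-related problem.

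The closest earlier result is that of Azar, Hoefer, Maor, Reiffenhäuser and Vöcking [4]. Their 2-approximation for restricted-related scheduling rounds a fractional solution at random, and it is truthful only in expectation. Hassidim, Mansour and Vardi [16] give a monotone local algorithm for a restricted model with further assumptions on the instance. We know of no deterministic truthful polynomial-time mechanism with constant ratio for the restricted-related problem. For general $(p_{ij})$ we know of no randomized one either. The VCG mechanism has ratio $m$ [22]. Mechanisms for fully private processing times cannot give a constant, as even truthfulness in expectation then forces a ratio of at least $(m+1)/2$ [23].

We use several tools from matching theory. Our allocations are computed by deferred acceptance [15] with increasing prices, as in Kelso and Crawford [18] and in the auction algorithm of Bertsekas [5]. The view of this process as a least fixed point is due to Fleiner [13] and to Hatfield and Milgrom [17]. Deferred acceptance for indivisible jobs with sizes was studied in [10, 9], and was applied to mechanisms without money in [6]. A different combinatorial algorithm for unrelated machines, without incentives, is given in [14]. Geometrically growing capacities are familiar from online load balancing [3].

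### 1.2 Our results and techniques

Let $OPT$ be the optimum makespan. For every $0<\epsilon\le1$ we give a deterministic truthful mechanism with makespan less than $(8+\epsilon)OPT$. It runs in time polynomial in the input length and in $1/\epsilon$. Thus the best ratio of such mechanisms is a constant, for both the restricted-related and the general problem. We do not determine this constant, and in particular we do not reach the ratio 2 that [4] obtains with randomization in the restricted-related case.

A simpler variant of our mechanism has makespan less than $(1+\epsilon)(OPT+\tau)$, where $\tau$ is the largest finite processing time $b_ip_{ij}$. Its ratio is close to 1 when all jobs are short.

Our starting point is the main idea of Christodoulou and Kovács [8]. Rounding destroys monotonicity, because a machine that slows down must not gain even a tiny amount of work. They therefore fix an order on similar jobs, keep the exact sizes, and optimize over a family of allocations that does not depend on the speeds. They tolerate an uncertain workload on machines that are so full that one coarse step in speed outweighs the uncertainty.

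Their family is searched by a dynamic program over the machines, which has no counterpart in our setting. We realize the same idea in two steps.

1. We enforce the alternative between *exact* and *full* on each machine separately. Jobs make offers to machines. A machine at *level* $t$ goes through its offers in a fixed order, using their exact sizes, and accepts less than $2^t$ work. If it accepts less than $2^{t-1}$, then it accepts exactly the same offers at level $t-1$. Moreover, raising the level never causes a rejection. The difficulty is to combine these properties with a good approximation when some jobs are too long for the machine. We do so by reserving room for short jobs at every scale.

2. Deferred acceptance turns a vector of levels into an allocation, or fails. It never looks at the speeds, and the vectors on which it succeeds form an upward closed set. We descend greedily to a minimal vector in this set, and use the speeds only to order the steps. At a minimal vector, a machine of level $t\ge1$ has a workload in $[2^{t-1},2^t)$. If a machine slows down, then either the whole vector stays the same or its own level drops. In neither case does it gain work.

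### 1.3 Preliminaries

Each $p_{ij}$ is a positive integer or $\infty$, there is at least one job, and every job has at least one finite entry. Rational entries can be scaled, and a job with a zero entry can be assigned in advance. The bids $b_i$ are positive rationals.

An *allocation* assigns each job $j$ to a machine $i$ with $p_{ij}<\infty$. The *workload* $W_i$ is the sum of $p_{ij}$ over the jobs assigned to $i$, and the makespan is $\max_i b_iW_i$. Let $P_i$ be the largest finite entry in row $i$ (zero if there is none), so that $\tau=\max_i b_iP_i$. We put
$$N=\sum_j\max\{p_{ij}: p_{ij}<\infty\},\qquad \delta=\epsilon/8,$$
where $\epsilon\in(0,1]$ is rational. Every allocation satisfies $\sum_iW_i\le N$. We write $[0,K]$ for $\{0,\dots,K\}$ and $e_i$ for the $i$th unit vector. Vectors are compared coordinatewise.

An algorithm is *monotone* if $W_i(b_i,b_{-i})$ is non-increasing in $b_i$, for every $i$ and $b_{-i}$. The only external result that our proofs need is the following theorem of Archer and Tardos [2]. A monotone algorithm is truthful with the payments
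$$\pi_i(b)=g_i(b_{-i})+b_iW_i(b)-\int_0^{b_i}W_i(x,b_{-i})\,dx, \tag{1}$$
for arbitrary functions $g_i$. If $\int_0^\infty W_i(x,b_{-i})\,dx$ is finite and is chosen as $g_i(b_{-i})$, then agent $i$ never incurs a loss by telling the truth (*voluntary participation*).

**Definition 1** (offers). *An* offer *of job $j$ to machine $i$ is a triple $a=(j,i,h)$, where $h\ge0$ is an integer and $p_{ij}(1+\delta)^h\le 2N$. Its* size *is $p(a)=p_{ij}$, its* height *is $h$, and its* price *is $p_{ij}(1+\delta)^h$. For a set $A$ of offers, $|A|$ denotes the total size.*

*The* list *of a job consists of all its offers in non-decreasing order of price, with ties broken by machine index. The offers to a machine are ordered by non-increasing height, with ties broken by job index. We call this the* priority order*.*

Every list is non-empty, and its last offer has price greater than $2N/(1+\delta)>N$. There are $O(mn\,\delta^{-1}\log(2N))$ offers in total. These prices are internal to the algorithm and are unrelated to the payments.

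## 2 Acceptance systems

This section describes how a single machine chooses among its offers. Definition 2 collects the properties that we need. We then construct two systems, the second of which gives our main result.

**Definition 2** (acceptance system). *An* acceptance system *has a base $\beta>1$ and a top level $K$. For each machine $i$ and level $t\in[0,K]$ it specifies a* guarantee *$\gamma_i(t)\ge0$ and a rule $C_{i,t}$, which selects a subset of every set $A$ of offers to $i$. We require $\gamma_i(K)\ge2N$ and, writing $C_t$ for $C_{i,t}$:*

(A1) *$|C_t(A)|<\beta^t$, and $C_{t-1}(A)\subseteq C_t(A)$ for $t\ge1$.*

(A2) *If $t\ge1$ and $|C_t(A)|<\beta^{t-1}$, then $C_{t-1}(A)=C_t(A)$.*

(A3) *If $A\subseteq A'$, then $C_t(A')\cap A\subseteq C_t(A)$.*

(A4) *If $a\in A\setminus C_t(A)$ and $p(a)\le\gamma_i(t)$, then the offers in $C_t(A)$ of higher priority than $a$ have total size at least $\gamma_i(t)$.*

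Offers in $C_t(A)$ are *accepted*, and the other offers in $A$ are *rejected*. Property (A3) is the usual substitutability condition. Since sizes are positive integers, nothing is accepted at level 0.

### 2.1 The prefix system

Let $\beta=1+\delta$, let $K$ be minimum with $\beta^K\ge3N$, and let $\gamma_i(t)=\max\{0,\beta^t-P_i\}$. Define $C_t(A)$ as the longest prefix of $A$, in priority order, of total size less than $\beta^t$.

**Lemma 1.** *The prefix system is an acceptance system.*

*Proof.* We have $\gamma_i(K)\ge 2N$ because $P_i\le N$. Properties (A1) and (A2) are immediate. An offer is accepted if and only if it and the offers preceding it have total size less than $\beta^t$, which gives (A3). If anything is rejected, then adding the first rejected offer to $C_t(A)$ brings the total to at least $\beta^t$. Hence $|C_t(A)|\ge\beta^t-P_i$. All of $C_t(A)$ precedes every rejected offer, so (A4) holds. □

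The guarantee of this system is useless if $P_i$ is large, because a single long offer of high priority can block all others. We cannot simply skip offers that are too long for the current level. At a higher level they would be admitted and would displace short offers, in violation of (A1).

### 2.2 The doubling system

Let $\beta=2$ and $\gamma_i(t)=\gamma_t=2^t/4$, and let $K$ be minimum with $\gamma_K\ge2N$. For a set $A$ of offers to one machine, put $A^s=\{a\in A: p(a)\le\gamma_s\}$.

We first select offers fractionally. An offer will then be accepted in full if any positive amount of it was selected.

**Definition 3** (filling). *Initially, each $a\in A$ has* remainder *$p(a)$. In round $s=0,1,\dots,K$ we go through $A^s$ in priority order. From the remainder of each offer we take as much as possible, subject to the total amount taken in rounds $0,\dots,s$ being at most $2\gamma_s$.*

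*Let $r_s(a)$ be the remainder of $a$ after round $s$, let $T_s$ be the total amount taken by then, and let $G_s(A)=\{a\in A: r_s(a)<p(a)\}$.*

Only offers in $A^s$ are touched up to round $s$. That round either reaches its bound or exhausts $A^s$. Hence
$$T_s=\min\{2\gamma_s,\ |A^s|\}. \tag{2}$$
Put $r_{-1}(a)=p(a)$ and $T_{-1}=0$. For $a\notin A^s$ we have $r_s(a)=p(a)$. For $a\in A^s$,
$$r_s(a)=\min\Big\{r_{s-1}(a),\ \max\Big\{0,\ T_{s-1}+\sum_{a'\in A^s,\ a'\succeq a}r_{s-1}(a')-2\gamma_s\Big\}\Big\}, \tag{3}$$
where $a'\succeq a$ means that $a'=a$ or that $a'$ has higher priority than $a$.

**Lemma 2.** *We have $G_0(A)\subseteq\dots\subseteq G_K(A)$ and $G_s(A)\subseteq A^s$. Moreover, for every $s\in[0,K]$:*

(G1) *$|G_s(A)|<2^s$.*

(G2) *If $|G_s(A)|<2^{s-1}$, then $G_s(A)=A^s$.*

(G3) *If $A\subseteq A'$, then $G_s(A')\cap A\subseteq G_s(A)$.*

(G4) *If $a\in A^s\setminus G_s(A)$, then the offers in $G_s(A)$ of higher priority than $a$ have total size at least $\gamma_s$.*

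*Proof.* The inclusions follow from the definition.

For (G1), note that $|G_s(A)|=T_s+\sum_{a\in G_s(A)}r_s(a)$. Consider $a\in G_s(A)$ with $r_s(a)>0$, and let $q\le s$ be the last round in which a positive amount was taken from $a$. That round did not exhaust $a$, so it reached its bound at $a$ and took nothing afterwards. Thus each round $q$ accounts for at most one such offer, and this offer has size at most $\gamma_q$. Therefore
$$|G_s(A)|\le 2\gamma_s+\sum_{q=0}^s\gamma_q<4\gamma_s=2^s.$$

For (G2), we have $T_s\le|G_s(A)|<2\gamma_s$. By (2), all of $A^s$ has been taken.

For (G3), mark the quantities that belong to $A'$ with a prime. By (2), $T'_s\ge T_s$ for all $s$. The right-hand side of (3) is non-decreasing in $T_{s-1}$, in each remainder, and in the set over which the sum is taken. By induction on $s$, we get $r'_s(a)\ge r_s(a)$ for every $a\in A$. So $r'_s(a)<p(a)$ implies $r_s(a)<p(a)$.

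For (G4), round $s$ considered $a$ and took nothing from it, although its remainder was positive. So the round had reached its bound before coming to $a$. Since $T_{s-1}\le\gamma_s$, it had taken at least $\gamma_s$ from offers of higher priority. These offers belong to $G_s(A)$. □

The sets $G_t(A)$ satisfy all requirements except possibly (A2). To obtain (A2), we let a machine move along the chain for as long as the exact workload permits.

**Definition 4** (doubling system). *Let $\sigma_t(A)$ be the largest $s\in[0,K]$ with $|G_s(A)|<2^t$, and let $C_t(A)=G_{\sigma_t(A)}(A)$.*

By (G1), $\sigma_t(A)$ exists and is at least $t$.

**Lemma 3.** *The doubling system is an acceptance system.*

*Proof.* Property (A1) holds because the sets $G_s(A)$ form a chain and $\sigma_t(A)$ is non-decreasing in $t$. If $|C_t(A)|<2^{t-1}$, then $\sigma_{t-1}(A)=\sigma_t(A)$, which is (A2). Property (A4) follows from (G4) and $G_t(A)\subseteq C_t(A)$.

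For (A3), let $A\subseteq A'$ and $s=\sigma_t(A')$. We claim that $\sigma_t(A)\ge s$. This is clear if $s=t$. If $s>t$, then $|G_s(A')|<2^t\le2^{s-1}$, so (G2) gives
$$G_s(A')=(A')^s\supseteq A^s\supseteq G_s(A).$$
Hence $|G_s(A)|<2^t$, which proves the claim. Using (G3), we conclude that
$$C_t(A')\cap A=G_s(A')\cap A\subseteq G_s(A)\subseteq C_t(A). \qquad\square$$

## 3 Canonical allocations

Fix an acceptance system. In this section we define the family of allocations from which the output is chosen. The bids play no role here. Theorem 1 shows that the family is rich enough to approximate every allocation.

From now on, $t=(t_1,\dots,t_m)\in[0,K]^m$ is a *level vector*. For a set $A$ of offers, let $A_i$ be the set of those addressed to machine $i$. The set of rejected offers is
$$R_t(A)=\bigcup_i\big(A_i\setminus C_{i,t_i}(A_i)\big).$$
By (A1) and (A3),
$$u\ge t\ \text{ and }\ A\subseteq A'\quad\Longrightarrow\quad R_u(A)\subseteq R_t(A'). \tag{4}$$

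**Definition 5** (closed set). *A set $A$ of offers is* $t$-closed *if it contains the first offer of every list, and also the successor of every offer in $R_t(A)$ that is not last in its list.*

> **Procedure 1** OFFERS
>
> Input: a level vector $t$. Output: a $t$-closed set $A(t)$.
>
> 1. Let $A$ consist of the first offer of every list.
> 2. While some offer in $R_t(A)$ has a successor that is not in $A$, add this successor to $A$.
> 3. Output $A(t):=A$.

Offers are never removed from $A$, even when they are rejected.

**Lemma 4.** *The set $A(t)$ is contained in every $t$-closed set. The offers of any job in $A(t)$ form a prefix of its list, and all of them, except possibly the last, belong to $R_t(A(t))$.*

*Proof.* Let $B$ be $t$-closed. Initially $A\subseteq B$. As long as this holds, (4) gives $R_t(A)\subseteq R_t(B)$, so the next offer to be added belongs to $B$ as well.

An offer is added only after its predecessor has been rejected. By (4), a rejected offer stays rejected as $A$ grows. □

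In particular, $A(t)$ does not depend on the order of the additions, and every job has at most one accepted offer in it. A job has no accepted offer if and only if its entire list lies in $R_t(A(t))$.

**Definition 6** (canonical allocation). *A level vector $t$ is* feasible *if every job has an accepted offer in $A(t)$. In this case, the* canonical allocation *$X(t)$ assigns each job to the machine that accepts its offer.*

The workload of machine $i$ in $X(t)$ is $|C_{i,t_i}(A(t)_i)|$, which is less than $\beta^{t_i}$.

**Lemma 5.** *Let $t$ be feasible.*

(a) *Every level vector $u\ge t$ is feasible.*

(b) *If $t_i\ge1$ and machine $i$ has workload less than $\beta^{t_i-1}$ in $X(t)$, then $t-e_i$ is feasible.*

*Proof.* In case (b), put $u=t-e_i$. In both cases we have $R_u(A(t))\subseteq R_t(A(t))$, by (4) in case (a) and by (A2) in case (b). Hence $A(t)$ is $u$-closed, and Lemma 4 gives $A(u)\subseteq A(t)$. It follows that
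$$R_u(A(u))\subseteq R_u(A(t))\subseteq R_t(A(t)).$$
The last set does not contain the entire list of any job, so neither does the first. □

**Theorem 1.** *Suppose that some allocation has workloads $W_i^*$ with $(1+\delta)W_i^*\le\gamma_i(t_i)$ for all $i$. Then $t$ is feasible.*

*Proof.* Let $A=A(t)$, and let $f_j$ be the price of the last offer of job $j$ in $A$. We call machine $i$ *saturated* if it rejects an offer of size at most $\gamma_i(t_i)$. For such a machine, let $h_i$ be the largest height of such an offer. For the other machines, let $h_i=-1$. Put
$$S=\sum_{i\text{ saturated}}(1+\delta)^{h_i}\gamma_i(t_i).$$
We estimate $\sum_jf_j$ in two ways.

*1. (upper bound)* Let job $j$ be on machine $i$ in the given allocation. We claim that
$$f_j\le p_{ij}(1+\delta)^{h_i+1}.$$
This is clear if the right-hand side exceeds $2N$. Otherwise $(j,i,h_i+1)$ is an offer, and its size is $p_{ij}\le W_i^*\le\gamma_i(t_i)$. By the choice of $h_i$, it does not belong to $R_t(A)$. By Lemma 4, it cannot come earlier in the list of $j$ than the last offer of $j$ in $A$. Its price is therefore at least $f_j$, as claimed.

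Summing over the jobs gives
$$\sum_jf_j\le\sum_i(1+\delta)^{h_i+1}W_i^*\le S+\sum_{i\text{ not saturated}}W_i^*\le S+N. \tag{5}$$

*2. (lower bound)* By (A4), a saturated machine $i$ accepts offers of height at least $h_i$ whose total size is at least $\gamma_i(t_i)$. Their total price is at least $(1+\delta)^{h_i}\gamma_i(t_i)$. By Lemma 4, accepted offers belong to distinct jobs, and each is the last offer of its job in $A$. So the jobs with an accepted offer contribute at least $S$ to $\sum_jf_j$.

If some job $j$ had no accepted offer, then its entire list would be in $A$, and hence $f_j>N$. This would give $\sum_jf_j>S+N$, contradicting (5). □

Since $\gamma_i(K)\ge2N$, the vector $(K,\dots,K)$ is always feasible.

## 4 The deterministic algorithm

We describe the algorithm in Section 4.1. Section 4.2 treats the approximation ratio, the running time and the payments, and Section 4.3 proves monotonicity.

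### 4.1 Computing the level vector

A *test* is a pair $(i,s)$ with $1\le s\le K$. It is an attempt to lower machine $i$ from level $s$ to level $s-1$. Its *key* is $\beta^sb_i$.

> **Algorithm 2** DESCENT
>
> Input: the matrix $(p_{ij})$, the bids $b$, and an acceptance system. Output: an allocation.
>
> 1. Let $u:=(K,\dots,K)$.
> 2. Sort the tests by non-increasing key, breaking ties by machine index.
> 3. For each test $(i,s)$ in this order: if $u_i=s$ and $u-e_i$ is feasible, then set $u:=u-e_i$. We then say that the test *succeeds*, and otherwise that it *fails*.
> 4. Let $t:=u$ and output $X(t)$.

The vector $u$ is feasible throughout. The tests of a machine $i$ occur in decreasing order of $s$, and test $(i,s)$ succeeds if and only if $s>t_i$. The next lemma shows that the final level of a machine can be read off from its exact workload.

**Lemma 6.** *Let $t$ be the final vector, and let $W_i$ be the workloads of $X(t)$. If $t_i=0$, then $W_i=0$. Otherwise $\beta^{t_i-1}\le W_i<\beta^{t_i}$.*

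*Proof.* The upper bounds follow from (A1). Let $t_i\ge1$. The test $(i,t_i)$ failed at a vector $u\ge t$ with $u_i=t_i$, so $u-e_i$ is infeasible. By Lemma 5(a), $t-e_i$ is infeasible as well. Lemma 5(b) now gives $W_i\ge\beta^{t_i-1}$. □

### 4.2 Approximation ratio and payments

**Theorem 2.** *With the doubling system, DESCENT outputs an allocation of makespan less than $(8+\epsilon)OPT$. With the prefix system, the makespan is less than $(1+\epsilon)(OPT+\tau)$. In both cases the running time is polynomial in the input length and in $1/\epsilon$.*

*Proof.* The zero vector is infeasible, so some test fails. Let $(k,s)$ be the first one, let $M$ be its key, and let $u$ be the vector at that moment. All earlier tests succeeded. Hence $u_k=s$, and $v=u-e_k$ is infeasible.

If $u_i\ge1$, then the test $(i,u_i)$ is the current test or a later one, so $b_iW_i<b_i\beta^{u_i}\le M$. If $u_i=0$, then $W_i=0$. Thus the output has makespan less than $M$.

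Let $W^*_i$ be the workloads of an optimal allocation. Since $v$ is infeasible, Theorem 1 yields a machine $l$ with
$$(1+\delta)W_l^*>\gamma_l(v_l).$$
As $\gamma_l(K)\ge2N$, we have $v_l<K$. The test $(l,v_l+1)$ is the current test or an earlier one, so $M\le\beta^{v_l+1}b_l$.

For the doubling system, $\beta^{v_l+1}=8\gamma_l(v_l)$. Hence
$$M<8(1+\delta)\,b_lW_l^*\le(8+\epsilon)OPT.$$
For the prefix system, $\beta^{v_l}<(1+\delta)W_l^*+P_l$. Hence
$$M<(1+\delta)\big((1+\delta)OPT+\tau\big)\le(1+\epsilon)(OPT+\tau).$$

In both systems $K=O(\delta^{-1}\log(2N))$, and the rules $C_{i,t}$ can be evaluated in polynomial time. DESCENT calls OFFERS at most $mK+1$ times, and a call makes at most one iteration per offer. All numbers involved have polynomial length. □

**Lemma 7.** *For both systems, the integral in (1) can be computed exactly in polynomial time. If every job can be processed by some machine other than $i$, then $\int_0^\infty W_i(x,b_{-i})\,dx$ is finite and can also be computed in polynomial time.*

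*Proof.* Fix $b_{-i}$, and let $x$ be the bid of machine $i$. The output depends on $x$ only through the order of the tests. This order can change only at the points $x=\beta^db_k$, where $k\ne i$ and $d$ is an integer with $|d|<K$. There are fewer than $2mK$ such points. One run of DESCENT in each of the resulting open intervals determines the step function $W_i(\cdot,b_{-i})$ outside these points.

In the last, unbounded interval, all tests of $i$ precede all other tests. Suppose that every job can be processed by a machine other than $i$. By Theorem 1, the vector with level 0 for $i$ and level $K$ elsewhere is feasible. By Lemma 5(a), all tests of $i$ succeed, so $W_i=0$ on this interval. □

We take $g_i$ in (1) to be this integral whenever the condition of Lemma 7 holds. If some job can be processed only by $i$, we take $g_i=0$. Such an agent is a monopolist whose workload is positive at every bid, so no truthful mechanism can guarantee voluntary participation for it [2].

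### 4.3 Monotonicity

It remains to compare two runs that differ in one bid. The next lemma shows that a machine can influence the outcome by slowing down only if its own level drops.

**Lemma 8.** *Let $b'$ be obtained from $b$ by increasing $b_i$, and let $t$ and $t'$ be the final vectors for $b$ and $b'$. Then $t'=t$ or $t_i'<t_i$.*

*Proof.* We call the runs on $b$ and $b'$ the old and the new run. The change of bid can only move the tests of $i$ earlier, and it preserves the relative order of all other tests. Consequently:

(∗) If $k\ne i$, then every test that precedes $(k,s)$ in the old run also precedes it in the new run.

Assume that $t_i'\ge t_i$. We prove, by induction along the new run, that every test has the same outcome as in the old run. This implies $t'=t$.

Consider a test $(k,s)$, and let $u'$ be the vector just before it in the new run. By the induction hypothesis, the successful tests so far are exactly the earlier tests $(l,r)$ with $r>t_l$. Hence $u'\ge t$ and $u'_k=\max\{s,t_k\}$.

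CASE 1: $s>t_k$. The test succeeded in the old run. We have $u'_k=s$ and $u'-e_k\ge t$. By Lemma 5(a), $u'-e_k$ is feasible, so the test succeeds again.

CASE 2: $s<t_k$. The test failed in the old run. It fails again, because $u'_k=t_k\ne s$.

CASE 3: $s=t_k$. The test failed in the old run. If $k=i$, then a success in the new run would give $t'_i<t_i$, contrary to our assumption.

So let $k\ne i$, and let $u$ be the vector just before the same test in the old run. Then $u_k=s$, and $u-e_k$ is infeasible. By (∗) and the induction hypothesis, every test that had succeeded by then in the old run has already succeeded in the new run. Thus $u'\le u$. By Lemma 5(a), $u'-e_k$ is infeasible, and the test fails again. □

We can now prove our main result.

**Theorem 3.** *DESCENT is monotone for every acceptance system. With the doubling system and the payments (1), it is a deterministic truthful $(8+\epsilon)$-approximation mechanism for single-parameter scheduling on unrelated machines, and it runs in time polynomial in the input length and in $1/\epsilon$. It satisfies voluntary participation whenever every job can be processed by at least two machines.*

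*Proof.* Let machine $i$ increase its bid. Let $t,t'$ be the final vectors and $W_i,W_i'$ its workloads before and after the change. If $t'=t$, then both runs output $X(t)$, which does not depend on the bids. Otherwise $t'_i<t_i$ by Lemma 8, and Lemma 6 gives
$$W_i'<\beta^{t_i'}\le\beta^{t_i-1}\le W_i.$$
So the algorithm is monotone. The remaining statements follow from Theorem 2, Lemma 7, and the theorem of Archer and Tardos stated in Section 1.3. □
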